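\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\pos}{\mathrm{pos}}

\title{Detecting iterable cycles of timed automata in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that decides in near-linear time whether a cycle of a timed automaton can be repeated forever. For a cycle $\s$ with $n$ clocks, the test of Deshpande, Herbreteau, Srivathsan, Tran and Walukiewicz needs $O((|\s|+\log n)n^3)$ operations. Ours takes time $O(L\log^5L\cdot\log(LM))$, where $L$ is the size of $\s$ and $M$ is its largest constant. Strict guards are allowed. We also compute the zone of all valuations from which the cycle can be repeated, in $O(nL\log^2n+n^3)$ operations. Finally, we show that once the initial valuation is prescribed, the test is at least as hard as the minimum-weight cycle problem in directed graphs.
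\end{abstract}

\section{Introduction}

A counterexample to a liveness property of a timed automaton~\cite{AD} is an infinite run, and verification tools look for it as a cycle in a graph of zones. A short loop of the automaton may unwind into a very long path of this graph before any zone repeats. It therefore pays to ask directly whether a sequence of transitions $\s$ is \emph{$\omega$-iterable}, that is, whether it can be executed again and again without end.

Deshpande et al.~\cite{DHSTW} answer this question in $O((|\s|+\log n)n^3)$ operations, where $n$ is the number of clocks. They express the effect of $\s$ as a matrix and square it $O(\log n)$ times. The result also describes the valuations from which $\s$ is $\omega$-iterable. The matrix is in general dense, even when each transition mentions just one clock.

In this paper we show that the decision needs no such matrix. Let $L$ be the size of $\s$: the total number of its transitions, atomic guards and resets. We always have $L=O(n|\s|)$, and $L=O(|\s|)$ if each transition mentions a bounded number of clocks. Let $M$ be the largest constant in $\s$. Our bounds are as follows.
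\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline
Task & Bound of~\cite{DHSTW} & New bound\\
\hline
Decision (Theorem~\ref{thm:test}) & $(|\s|+\log n)n^3$ & $L\log^5L\cdot\log(LM)$\\
Zone (Theorem~\ref{thm:zone}) & $(|\s|+\log n)n^3$ & $nL\log^2n+n^3$\\
\hline
\end{tabular}
\end{center}
The first bound is optimal up to logarithmic factors. The second is independent of $M$, like the bound of~\cite{DHSTW}, and is asymptotically smaller for every length of $\s$. The gap between our two bounds has a reason. A near-linear test for iterability from a \emph{given} valuation would yield a near-linear algorithm for the minimum-weight directed cycle (Proposition~\ref{prop:hard}).

The natural approach is to look for a periodic execution, but strict guards defeat it. Let $t_1$ test $x=1$ and reset $x$, and let $t_2$ test $y<1$ and reset $y$. A periodic execution of $t_1t_2$ would have a period both equal to $1$ and smaller than $1$. Yet the sequence is $\omega$-iterable: fire $t_1$ at times $k$ and $t_2$ at times $k+\frac1{k+1}$.

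Our test first treats all guards as non-strict and finds a periodic execution by scaling. It then decides whether a converging correction, like $\frac1{k+1}$ above, can repair the strict guards that are violated. Both steps reduce to finding negative cycles in graphs of size $O(L)$. The periodic execution also helps to compute the zone. It makes all weights in the infinite unfolding of $\s$ non-negative, so that one Dijkstra-like pass can replace repeated squaring.

\paragraph{Related work}
The closest work is~\cite{DHSTW}, from which we take the problem and the idea of transformation graphs; the latter goes back to Comon and Jurski~\cite{CJ}. The use of iterability in liveness checking is developed in~\cite{HSTW}. A quadratic bound on the number of iterations that need to be examined is also found in Jaubert and Reynier~\cite{JR}. Known tools speed up the squaring method. Quadratic-time successors~\cite{ZLZ} lead to $O(|\s|n^2+n^3\log n)$ operations, and subcubic all-pairs shortest paths~\cite{AVW} save a further small power of $n$. For $L=O(n)$ these variants remain nearly cubic in the size of the input. We know of no earlier near-linear test.

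For \emph{non-strict} constraints, the equivalence between infinite and periodic schedules is due to Lee and Park~\cite{LP} and Munier Kordon~\cite{MK}, who gives a weakly polynomial algorithm. Lemma~\ref{lem:noperiod} is a form of their result. Zorzenon and Raisch~\cite{ZR} allow initial conditions, in time $O(n^5)$. The example above shows that this equivalence fails for timed automata with strict guards.

We rely on near-linear algorithms for shortest paths with negative weights. They were discovered by Bernstein et al.~\cite{BNW}, applied to the minimum cycle mean in~\cite{BCF}, and made deterministic in~\cite{HJS,Li,Duong}. Our search for a period adapts the approximate binary search of Orlin and Ahuja~\cite{OA}. Passing to the components of a tight subgraph is familiar from cycle detection in periodic graphs~\cite{KS,CM}. Other borrowed tools are credited where they are used.

\paragraph{Organization of the paper}
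Section~\ref{sec:prelim} fixes notation and states the external results. Section~\ref{sec:iter} translates $\omega$-iterability into difference constraints. Section~\ref{sec:walks} characterizes their solvability and gives the near-linear test. Section~\ref{sec:zone} computes the zone, and Section~\ref{sec:hard} contains the reduction from the minimum-weight cycle problem.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a set of $n$ clocks. A \emph{valuation} is a map $v:X\to\RR_{\ge0}$. A \emph{guard} is a conjunction of \emph{atoms} $x\sim c$ with $x\in X$, $c\in\mathbb N$ and ${\sim}\in\{<,\le,\ge,>\}$; an equality counts as two atoms. A \emph{transition} $(g,R)$ consists of a guard and a set of clocks. With delay $\delta\ge0$, it can be taken from $v$ if $v+\delta$ satisfies $g$, and it leads to $v+\delta$ with the clocks of $R$ set to $0$. Control states play no role and are omitted. A \emph{zone} is a set of valuations defined by strict or non-strict integer bounds on clocks and their differences.

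We fix a sequence $\s=t_1\dots t_m$ with $t_i=(g_i,R_i)$, of size $L$ and with constants at most $M\ge1$. Clocks that do not occur in $\s$ can be ignored, so $n\le L$. Redundant atoms can be deleted in linear time, so each transition has size $O(n)$. In complexity bounds, logarithms are taken to be at least $1$. Theorem~\ref{thm:test} is for the word RAM with words of $O(\log(LM))$ bits. Theorem~\ref{thm:zone} counts arithmetic operations, as is done in~\cite{DHSTW}.

A \emph{constraint graph} is a finite directed multigraph in which each edge $e$ has an integer weight $w(e)$ and a flag $\chi(e)\in\{0,1\}$. The edge is \emph{strict} if $\chi(e)=1$. A \emph{solution} is a real function $\tau$ on vertices such that $\tau(b)-\tau(a)\le w(e)$ for each edge $e:a\to b$, with strict inequality if $e$ is strict.

Functions on edges extend to walks by summation. A walk is strict if one of its edges is, so every walk defines an inequality that holds in all solutions. A closed walk is \emph{contradictory} if its weight is negative, or if it is strict and has weight $0$. A \emph{potential} for edge weights $u$ is a function $p$ with $p(b)-p(a)\le u(e)$ for all $e:a\to b$. It exists iff $u$ has no negative cycle. The following facts are standard (cf.~\cite{Dill}).

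\begin{lemma}\label{lem:basic}
Let $G$ be a constraint graph with $N$ vertices.
\begin{enumerate}
\item $G$ has a solution iff it has no contradictory closed walk, iff the weights $(N+1)w-\chi$ have no negative cycle.
\item In that case, a function on a set $S$ of vertices extends to a solution iff it satisfies the inequalities of all walks with both ends in $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
A solution excludes contradictory closed walks. A simple cycle that is negative for $(N+1)w-\chi$ is contradictory. If $p$ is a potential for these weights, then $p/(N+1)$ is a solution. This proves the first item.

For the second, add one vertex $c$ at a time. Walks from $S$ to $c$ bound $\tau(c)$ from above, and walks from $c$ to $S$ bound it from below. Only the finitely many simple paths matter. Any upper bound is compatible with any lower bound, because the two walks concatenate to a walk with both ends in $S$.\qed
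\end{proof}

We use two algorithms as black boxes.

\begin{theorem}[Duong~\cite{Duong}]\label{thm:sssp}
Given a directed graph with $N$ vertices, $E$ edges and integer weights at least $-W$, where $W\ge1$, a deterministic algorithm returns a negative cycle or the distances from a given source in time $O((E+N\log\log N)\log^2N\log(NW))$.
\end{theorem}

After adding a source with zero-weight edges to all vertices, this gives either a simple negative cycle or an integer potential with values in $[-NW,0]$. The time is $O((E+N)\log^3N\log(NW))$. Using~\cite{HJS} instead would change only the exponent of the logarithm in our result.

\begin{theorem}[Gassner and Klinz~\cite{GK}]\label{thm:gk}
Consider a bipartite graph with $2N$ vertices and $E$ edges that has a perfect matching. Let the costs be $c(e)-\lambda b(e)$, with $b(e)\in\{0,1\}$. The minimum cost of a perfect matching, as a piecewise linear function of $\lambda\in\RR$, can be computed in $O(NE+N^2\log N)$ operations.
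\end{theorem}

\section{$\omega$-iterability and difference constraints}\label{sec:iter}

\begin{definition}
The sequence $\s$ is \emph{$\omega$-iterable from $v$} if the infinite sequence $\s\s\cdots$ can be executed from $v$ with some delays. We write $W_\s$ for the set of such $v$, and call $\s$ \emph{$\omega$-iterable} if $W_\s\neq\emptyset$.
\end{definition}

We first reduce to the case where every clock is reset. Call $\s$ \emph{progressive} if it contains an atom $x\ge c$ or $x>c$ with $c\ge1$, for a clock $x$ that it resets. This case distinction comes from~\cite{DHSTW}, but the non-progressive case needs a different treatment. For instance, the transition with guard $x\le0\wedge y>0$ that resets both clocks is accepted by the preprocessing given there, although it cannot be taken twice in a row.

\begin{lemma}\label{lem:four}
If $\s$ is not progressive, then $v\in W_\s$ iff $\s^4$ is executable from $v$.
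\end{lemma}
\begin{proof}
Only the direction from right to left needs a proof. Let $\delta^1,\dots,\delta^4\in\RR_{\ge0}^m$ be the delay vectors of an execution of $\s^4$ from $v$. Write $\delta(A)$ for the sum of the entries of $\delta$ at positions in $A$, and $|\delta|$ for the sum of all entries. Put $\eta=\delta^2+\delta^3$, and choose $0<\eps\le\frac12$ with $2\eps|\eta|<1$. We claim that the delay vectors
\[
\delta^1,\quad \eps\delta^2,\quad \eps^2\eta,\quad \eps^3\eta,\quad\dots
\]
define an infinite execution. The first iteration is unchanged. All later ones together last at most $2\eps|\eta|$, which is less than $1$ and at most $|\eta|$.

Let $y$ be a clock that is not reset. Its lower bounds hold in the first iteration, hence in all later ones. Its value never exceeds $v(y)+|\delta^1|+|\eta|$. This is its value after three iterations of the old execution, and the fourth iteration shows that this value meets all upper bounds on $y$.

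Now consider an atom on a clock $x$ that is reset. In iteration $k\ge2$, the value tested is the sum of the delays at some positions $A$ of iteration $k-1$ and some positions $B$ of iteration $k$. The sets $A$ and $B$ do not depend on $k$. The atom is an upper bound, or $x>0$, or the trivial $x\ge0$.

For $k=2$ the new value is $\delta^1(A)+\eps\delta^2(B)$. It is at most the old value, and is positive if the old value is. So the atom holds. For $k\ge3$ the value is less than $1$, so upper bounds with $c\ge1$ hold. The atom $x<0$ cannot occur. If the atom is $x\le0$, the old iterations $2$, $3$ and $4$ give $\eta(A)=\eta(B)=0$, so the new value is $0$. If it is $x>0$, the old iteration $3$ gives $\delta^2(A)+\delta^3(B)>0$, and the new value is at least $\eps^{k-1}$ times this number.\qed
\end{proof}

Let $\s_0$ be obtained from $\s$ by deleting the clocks that are not reset, together with their atoms.

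\begin{lemma}\label{lem:prog}
Let $\s$ be progressive. If it has an upper bound on a clock that it does not reset, then $W_\s=\emptyset$. Otherwise $\s$ is $\omega$-iterable iff $\s_0$ is. Moreover, in this case $v\in W_\s$ iff some execution of $\s$ leads from $v$ to a valuation whose restriction to the reset clocks lies in $W_{\s_0}$.
\end{lemma}
\begin{proof}
Any two consecutive iterations last at least one time unit in total. So a clock that is not reset tends to infinity, which proves the first claim. Lower bounds on such a clock hold in every iteration once they hold in the first. They hold in the first if the clock starts above $M$. The other claims follow.\qed
\end{proof}

\subsection{Sparse transformation graphs}

We describe an execution by the dates of its events. This needs only one vertex per transition.

\begin{definition}
The \emph{transformation graph} $G_\s$ has a \emph{left column} of vertices $\ell_x$ and a \emph{right column} of vertices $r_x$, for $x\in X\cup\{0\}$, and vertices $f_1,\dots,f_m$. Put $f_0=\ell_0$. Let $\last(x,i)$ be $f_j$ for the largest $j\le i$ with $x\in R_j$, and $\ell_x$ if there is no such $j$. The edges express the following constraints, for $x\in X$ and $1\le i\le m$:
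\begin{enumerate}
\item $\tau(\ell_x)\le\tau(\ell_0)$ and $\tau(f_{i-1})\le\tau(f_i)$;
\item $\tau(f_i)-\tau(\last(x,i-1))\sim c$ for each atom $x\sim c$ of $g_i$;
\item $\tau(r_x)=\tau(\last(x,m))$ and $\tau(r_0)=\tau(f_m)$.
\end{enumerate}
\end{definition}

The graph has size $O(L)$ and is built in linear time. The value of a clock is the time since its last reset. Hence the solutions of $G_\s$, up to an additive constant, are exactly the executions of $\s$. The delays are $\tau(f_i)-\tau(f_{i-1})$, the initial valuation is $x\mapsto\tau(\ell_0)-\tau(\ell_x)$, and the final one is $x\mapsto\tau(r_0)-\tau(r_x)$.

\begin{definition}
A \emph{periodic graph} is a constraint graph in which each edge also has a \emph{shift} $s(e)\in\{-1,0,1\}$. A \emph{schedule} is a sequence $\tau_0,\tau_1,\dots$ of real functions on vertices such that
\[
\tau_{k+s(e)}(b)-\tau_k(a)\le w(e)
\]
for each edge $e:a\to b$ and each $k\ge0$ with $k+s(e)\ge0$. The inequality must be strict if $e$ is strict.
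\end{definition}

The periodic graph $H_\s$ consists of $G_\s$, with all shifts $0$, and of non-strict \emph{glue edges} of weight $0$. For each $x\in X\cup\{0\}$, these are $r_x\to\ell_x$ with shift $1$ and $\ell_x\to r_x$ with shift $-1$.

\begin{lemma}\label{lem:schedule}
We have $v\in W_\s$ iff $H_\s$ has a schedule with $v(x)=\tau_0(\ell_0)-\tau_0(\ell_x)$ for all $x\in X$. If $\s$ resets every clock, then $H_\s$ is strongly connected.
\end{lemma}
\begin{proof}
A schedule is a sequence of solutions of $G_\s$ with $\tau_{k+1}(\ell_x)=\tau_k(r_x)$. This is a sequence of executions of $\s$, each starting at the date and valuation at which the previous one ends. For connectivity, note the cycle $\ell_0\to r_0\to f_m\to\dots\to f_0=\ell_0$. For a reset clock $x$, the path $\ell_0\to\ell_x\to r_x\to\last(x,m)$ starts and ends on this cycle.\qed
\end{proof}

\section{Walks that prevent $\omega$-iteration}\label{sec:walks}

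In this section $H$ is a strongly connected periodic graph with $N$ vertices. A walk is \emph{balanced} if its shift is $0$. A real number $\lambda$ is a \emph{period} if the weights $w-\lambda s$ have no negative cycle. Given a period $\lambda$ and a potential $\pi$ for $w-\lambda s$, the \emph{reduced weight} of $e:a\to b$ is
\[
\bar w(e)=w(e)-\lambda s(e)+\pi(a)-\pi(b)\ge0 .
\]
An edge is \emph{tight} if $\bar w(e)=0$. On balanced closed walks, $\bar w$ and $w$ agree. The dates $\pi(a)+\lambda k$ satisfy all constraints except those of strict tight edges. The next definition says when this can be repaired.

\begin{definition}
A \emph{component} is a strongly connected component of the graph of tight edges, together with the tight edges inside it. A component $K$ is \emph{good} if, for some $\kappa_K\in\{-1,0,1\}$, the weights $\kappa_K(N+1)s-\chi$ have no negative cycle in $K$.
\end{definition}

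\begin{proposition}\label{prop:char}
If $H$ has no period, it has no schedule. Otherwise, for any choice of a period and a potential, $H$ has a schedule iff all components are good.
\end{proposition}

A contradictory balanced closed walk excludes a schedule: follow it from a sufficiently large index $k$ and add up the inequalities. So the proposition follows from Lemmas~\ref{lem:noperiod}, \ref{lem:bad} and~\ref{lem:good}. The first two use a simple observation.

\begin{lemma}\label{lem:balance}
If a strongly connected periodic graph has cycles $C^+$ and $C^-$ with shifts $\alpha>0$ and $-\beta<0$, then some balanced closed walk uses all its edges.
\end{lemma}
\begin{proof}
Take a closed walk $Q$ through all edges and repeat it $\alpha\beta$ times. If $s(Q)\ge0$, insert $\alpha s(Q)$ copies of $C^-$. Otherwise insert $\beta|s(Q)|$ copies of $C^+$.\qed
\end{proof}

\begin{lemma}\label{lem:noperiod}
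If $H$ has no period, it has a balanced closed walk of negative weight.
\end{lemma}
\begin{proof}
The finitely many conditions $w(C)\ge\lambda s(C)$, for simple cycles $C$, have no common solution. Either some $C$ has $s(C)=0$ and $w(C)<0$, and we are done, or an upper bound on $\lambda$ lies below a lower bound. In the latter case there are cycles $C^+,C^-$ with shifts $\alpha>0$ and $-\beta<0$ such that $\beta w(C^+)+\alpha w(C^-)<0$. Insert $t\beta$ copies of $C^+$ and $t\alpha$ copies of $C^-$ into the walk of Lemma~\ref{lem:balance}. It stays balanced, and its weight is negative for large $t$.\qed
\end{proof}

\begin{lemma}\label{lem:bad}
A component $K$ that is not good contains a contradictory balanced closed walk.
\end{lemma}
\begin{proof}
Balanced closed walks in $K$ have weight $0$, so it suffices to find a strict one. As $\kappa_K=0$ fails, $K$ has a strict edge. If $K$ has cycles of both positive and negative shift, apply Lemma~\ref{lem:balance} to $K$. Otherwise choose $\kappa\in\{-1,1\}$ such that $\kappa s(C)\ge0$ for all cycles $C$ of $K$. As this choice also fails, some simple cycle satisfies $\kappa(N+1)s(C)<\chi(C)\le N$. Hence $s(C)=0$ and $\chi(C)>0$.\qed
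\end{proof}

\begin{lemma}\label{lem:good}
If all components are good, then $H$ has a schedule.
\end{lemma}
\begin{proof}
On each component $K$, let $\rho$ be a potential for $\kappa_K(N+1)s-\chi$. Number the components by $h(K)\in\{1,\dots,N\}$ so that $h$ strictly decreases along tight edges between different components. Let $\gamma$ be the least positive reduced weight, or $1$ if there is none. The function $\psi(z)=z/(1+|z|)$ is strictly increasing, with values in $(-1,1)$. For a vertex $a$ of $K$, set
\begin{equation}\label{eq:run}
\begin{aligned}
\varphi_k(a)&=2h(K)+\psi\bigl(\rho(a)-\kappa_K(N+1)k\bigr),\\
\tau_k(a)&=\pi(a)+\lambda k+\frac{\gamma}{2N}\,\varphi_k(a).
\end{aligned}
\end{equation}
Take an edge $e:a\to b$ and put $\Delta=\varphi_{k+s(e)}(b)-\varphi_k(a)$. Then
\[
\tau_{k+s(e)}(b)-\tau_k(a)=w(e)-\bar w(e)+\frac{\gamma}{2N}\,\Delta .
\]
If $e$ is not tight, this is less than $w(e)$, because $\Delta<2N$ and $\bar w(e)\ge\gamma$. If $e$ is tight and joins different components, then $\Delta<-2+2=0$. If $e$ is a tight edge inside $K$, the argument of $\psi$ changes by
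\[
\rho(b)-\rho(a)-\kappa_K(N+1)s(e)\le-\chi(e).
\]
So $\Delta\le0$, and $\Delta<0$ if $e$ is strict. In each case the constraint of $e$ holds.\qed
\end{proof}

It remains to find a period. Plain binary search would pay a factor $\log(NM)$ twice, once for the search and once inside Theorem~\ref{thm:sssp}. We avoid this by refining $\lambda$ and $\pi$ together.

\begin{lemma}\label{lem:scaling}
Let $H$ have $E\ge N$ edges and weights in $[-M,M]$. In time $O(E\log^5N\log(NM))$ one can find a rational period with a potential, or establish that there is no period.
\end{lemma}
\begin{proof}
The set $\Lambda$ of periods is empty or a closed interval. Its finite endpoints have the form $w(C)/s(C)$ for simple cycles $C$, so their denominators are at most $N$. For an integer power $\eps$ of $2$, let $w_\eps=\lceil w/\eps\rceil+1$. Then
\[
w/\eps+1\le w_\eps\le w/\eps+2\qquad\text{and}\qquad w_{\eps/2}\ge2w_\eps-2 .
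\]
Call an integer $j$ \emph{$\eps$-admissible} if $w_\eps-js$ has no negative cycle. We need two facts.
\begin{enumerate}
\item[(i)] If $\lambda\in\Lambda$ and $|j-\lambda/\eps|\le1$, then $j$ is $\eps$-admissible. Indeed, $w_\eps-js\ge(w-\lambda s)/\eps$ on every edge.
\item[(ii)] If $j$ is $\eps$-admissible and $\Lambda\ne\emptyset$, then $\eps j$ is within $2N\eps$ of $\Lambda$. Indeed, every simple cycle has $w(C)-\eps js(C)\ge-2N\eps$. If $\eps j\notin\Lambda$, take the cycle whose condition defines the nearest endpoint $\lambda$ and is violated by $\eps j$. For this cycle the left side equals $-|\lambda-\eps j|\,|s(C)|$, and $|s(C)|\ge1$.
\end{enumerate}

We maintain an $\eps$-admissible $j$ and an integer potential $p$ for $w_\eps-js$. Initially $\eps$ is the least power of $2$ that is at least $M$. Then $w_\eps\ge0$, and we take $j=0$ and $p=0$.

A phase halves $\eps$. If $\Lambda\ne\emptyset$, then by (ii) and (i) some integer $j'$ with $|j'-2j|\le4N$ is $\eps/2$-admissible. To test an integer $j'$ in this range, give each edge $e:a\to b$ the weight
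\[
u(e)=w_{\eps/2}(e)-j's(e)+2p(a)-2p(b).
\]
We have $u(e)\ge2\bigl(w_\eps(e)-js(e)+p(a)-p(b)\bigr)-2-4N\ge-B$, where $B=4N+2$. Apply Theorem~\ref{thm:sssp} to the truncated weights $\min(u,NB)$.

If it returns a potential $p'$, then $2p+p'$ is a potential for $w_{\eps/2}-j's$, and the phase ends. If it returns a simple negative cycle $C$, then no edge of $C$ was truncated, so $w_{\eps/2}(C)<j's(C)$. Consequently all $\eps/2$-admissible integers are below $j'$ if $s(C)>0$, and above $j'$ if $s(C)<0$. If $s(C)=0$, there are none. Binary search therefore finishes the phase, or proves $\Lambda=\emptyset$, with $O(\log N)$ calls. Each call has weights of absolute value $O(N^2)$ and takes time $O(E\log^4N)$.

After $O(\log(NM))$ phases we reach $\eps<1/(4N^3)$. If $\Lambda\ne\emptyset$, then by (ii) it contains either $\eps j$ or a fraction with denominator at most $N$ within $2N\eps$ of $\eps j$. There is at most one such fraction, since two of them would differ by at least $1/N^2>4N\eps$. We find it by trying all denominators. We then test both candidates with Theorem~\ref{thm:sssp}, after clearing denominators. In each phase $j$ and $p$ are doubled and then changed by $N^{O(1)}$. So all integers used are bounded by $N^{O(1)}M$, and the last two calls fit in the stated time.\qed
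\end{proof}

\begin{theorem}\label{thm:test}
The following deterministic procedure decides whether $\s$ is $\omega$-iterable, in time $O(L\log^5L\cdot\log(LM))$.
\begin{enumerate}
\item If $\s$ is not progressive, accept iff $G_{\s^4}$ has a solution.
\item Otherwise, reject if $\s$ has an upper bound on a clock that it does not reset.
\item Compute a period and a potential for $H_{\s_0}$. Reject if there is no period.
\item Accept iff all components are good.
\end{enumerate}
\end{theorem}
\begin{proof}
Steps 1 and 2 and the passage to $\s_0$ are correct by Lemmas~\ref{lem:four} and~\ref{lem:prog}. Steps 3 and 4 are correct by Lemma~\ref{lem:schedule} and Proposition~\ref{prop:char}.

All graphs have size $O(L)$. By Lemma~\ref{lem:basic}, step 1 is one call to Theorem~\ref{thm:sssp}. Step 3 is Lemma~\ref{lem:scaling}. In step 4 the components are found in linear time. They are disjoint, and each needs at most three calls with weights of absolute value $O(L)$.\qed
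\end{proof}

When the procedure accepts, it has also found an infinite execution, described by $O(L)$ numbers. It is given by the delays in the proof of Lemma~\ref{lem:four}, or by formula~\eqref{eq:run} with the clocks that are not reset starting above $M$.

\section{The zone of iterable valuations}\label{sec:zone}

A liveness algorithm also needs to know whether $W_\s$ meets the zone it has reached. We now compute $W_\s$, on all clocks, with a number of operations that is independent of $M$.

Suppose that $G_\s$ has a solution. The \emph{short graph} $|G_\s|$ has the two columns as its vertices. For $a\ne b$, its edge $a\to b$ carries the strongest upper bound on $\tau(b)-\tau(a)$ valid in all solutions of $G_\s$, if there is one. By Lemma~\ref{lem:basic}, these bounds are given by shortest walks, and the solutions of $|G_\s|$ are the restrictions of those of $G_\s$.

Let $|H_\s|$ be $|G_\s|$ with the glue edges added. These edges touch only the columns, and reachability between column vertices is preserved. So Lemma~\ref{lem:schedule} holds for $|H_\s|$ as well.

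The first lemma combines Johnson's reweighting~\cite{Johnson} with recursion on separators, as in~\cite{KMW}, and with the hybrid search of~\cite{DI}.

\begin{lemma}\label{lem:short}
In $O(nL\log^2n)$ operations one can compute $|G_\s|$ or establish that $G_\s$ has no solution.
\end{lemma}
\begin{proof}
Give each edge the weight $(w,-\chi)$ in the lexicographically ordered group $\mathbb Z^2$. Negative closed walks are then the contradictory ones, and a shortest walk gives a strongest inequality.

Suppose first that the sequence has size $L'=O(n^2)$. List the left column, then $f_1,\dots,f_m$, then the right column. At any cut of this list, the crossing edges are covered by at most $3(n+1)$ vertices. These are the two columns and, for a cut just after $f_i$, the vertices $f_i$ and $\last(x,i)$ for $x\in X$. So a simple path has at most $6(n+1)$ crossing edges.

To find a potential on the subgraph induced by an interval of the list, recursively find potentials on its two halves and reweight with them. Now only crossing edges can be negative. Start with all labels $0$ and perform $6(n+1)+1$ rounds. Each round runs Dijkstra's algorithm on the non-crossing edges from the current labels, and then relaxes all crossing edges. If there is no negative cycle, each final label is the least weight of a walk ending at its vertex, so the labels form a potential. If there is a negative cycle, no potential exists, and a scan of the edges detects the failure.

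Each of the $O(\log n)$ levels of recursion costs $O(n(L'+n)\log n)$. With the final potential, $2(n+1)$ runs of Dijkstra's algorithm give the short graph.

In general, cut $\s$ into blocks of size $O(n^2)$, all but the last of size at least $n^2$. Their short graphs cost $O(nL\log^2n)$ in total. Two consecutive short graphs are composed in $O(n^3)$ operations, by identifying the middle columns and running the Floyd--Warshall algorithm. At most $L/n^2$ compositions are needed.\qed
\end{proof}

\begin{lemma}\label{lem:assign}
In $O(n^3)$ operations one can find a period and a potential for $|H_\s|$, or establish that there is no period.
\end{lemma}
\begin{proof}
For each $x\in X\cup\{0\}$, add a vertex $o_x$ joined to $r_x$ in both directions by edges of weight and shift $0$. Attach the glue edges to $o_x$ instead of $r_x$. The periods are unchanged, and there are no loops or parallel edges.

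Consider the assignment problem whose rows and columns are the vertices. Entry $(a,b)$ costs $w(e)-\lambda s(e)$ if there is an edge $e:a\to b$, entry $(a,a)$ costs $0$, and the other entries are forbidden. An assignment is a possibly empty family of disjoint cycles. So the optimum $F(\lambda)$ equals $0$ iff $\lambda$ is a period.

The parameter occurs only as $-\lambda$ at $(o_x,\ell_x)$ and as $+\lambda$ at $(\ell_x,o_x)$. Subtract $\lambda$ from all entries of each row $\ell_x$. The costs now have the form required by Theorem~\ref{thm:gk}, which computes $F(\lambda)-(n+1)\lambda$. We scan the linear pieces of $F$ for a zero. If there is one, the Bellman--Ford algorithm supplies a potential.\qed
\end{proof}

An \emph{arch} is a balanced walk all of whose prefixes have non-negative shift. Arches play the part of the p-trees of~\cite{DHSTW}.

\begin{lemma}\label{lem:arch}
In a periodic graph, a function $\tau_0$ is the first term of a schedule iff it satisfies the inequality of every arch.
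\end{lemma}
\begin{proof}
Necessity follows by adding inequalities along the arch. Conversely, suppose that $\tau_0$ satisfies all of them. The weights of arches from $a$ to $b$ are integers bounded below by $\tau_0(b)-\tau_0(a)$. So if there is such an arch, there is a strongest one.

Build a finite constraint graph on two copies of the vertex set, numbered $0$ and $1$. Within each copy, put an edge for each strongest arch. Add $(a,0)\to(b,1)$ for each edge $a\to b$ of shift $1$, and $(a,1)\to(b,0)$ for each edge $a\to b$ of shift $-1$, with the same weights and flags.

A walk between vertices of copy $0$ expands to an arch, so $\tau_0$ satisfies its inequality. A closed walk either stays in copy $1$ or can be started in copy $0$. In both cases it expands to a closed arch, whose inequality holds, so it is not contradictory. By Lemma~\ref{lem:basic}, $\tau_0$ extends to a solution. Let $\tau_1$ be its part on copy $1$.

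The pair $\tau_0,\tau_1$ satisfies the edges of non-zero shift, and $\tau_1$ again satisfies all arches. Repeating the step gives $\tau_2,\tau_3,\dots$ Edges of shift $0$ are arches, so this sequence is a schedule.\qed
\end{proof}

\begin{lemma}\label{lem:knuth}
Given a period and a potential for $|H_\s|$, the strongest arch inequalities between all pairs of vertices can be computed in $O(n^3)$ operations.
\end{lemma}
\begin{proof}
We apply Knuth's generalization of Dijkstra's algorithm~\cite{Knuth} to the reduced weights. Call a \emph{half-arch} an edge of shift $1$ followed by an arch. An arch is empty, or an edge of shift $0$, or a concatenation of two arches, or a half-arch followed by an edge of shift $-1$.

An \emph{item} specifies two endpoints, strictness or non-strictness, and one of the two types of walk. Its value is the least reduced weight of such a walk. With $N=2n+2$, there are $4N^2$ items. The decompositions above give rules that derive an item from at most two others. Each item is a premise of $O(N)$ rules.

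Initialize tentative values from the empty walks and the edges of shift $0$. Repeatedly settle an unsettled item of least finite tentative value, and apply the rules whose premises have just become all settled. The settled value is correct. Indeed, any derivation of the chosen item contains an unsettled item whose premises are all settled. The tentative value of that item is at most the weight of the whole derivation, because reduced weights are non-negative. The same argument shows that every item with a derivation is eventually settled.

Group the items by their first vertex and maintain the minimum of each group. Then a rule costs $O(1)$ and a selection costs $O(N)$, for a total of $O(N^3)$. Finally, an arch $P$ from $a$ to $b$ has $w(P)=\bar w(P)-\pi(a)+\pi(b)$, which recovers the original weights.\qed
\end{proof}

\begin{theorem}\label{thm:zone}
The set $W_\s$ is a zone, and the following procedure computes it in $O(nL\log^2n+n^3)$ operations. It returns $\emptyset$ whenever one of its constraint graphs has no solution.
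\begin{enumerate}
\item If $\s$ is not progressive, return the zone given by the left column of $|G_{\s^4}|$.
\item Otherwise, return $\emptyset$ if $\s$ has an upper bound on a clock that it does not reset.
\item Compute $|H_{\s_0}|$, a period and a potential. Return $\emptyset$ if there is no period.
\item Compute the strongest arch inequalities and project them onto the left column. Call the resulting zone $Z$.
\item Impose $Z$ on the right column of $|G_\s|$, and return the projection onto the left column.
\end{enumerate}
\end{theorem}
\begin{proof}
Steps 1 and 2 are correct by Lemmas~\ref{lem:four} and~\ref{lem:prog}, and step 3 by Lemma~\ref{lem:schedule} and Proposition~\ref{prop:char}. By Lemmas~\ref{lem:schedule} and~\ref{lem:arch}, $Z=W_{\s_0}$. So step 5 returns $W_\s$ by Lemma~\ref{lem:prog}. Each projection is one run of the Floyd--Warshall algorithm on $O(n)$ vertices. The remaining costs are given by Lemmas~\ref{lem:short}, \ref{lem:assign} and~\ref{lem:knuth}.\qed
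\end{proof}

\begin{remark}
The term $n^3$ matters only if $L<n^2$. If in addition $M=n^{O(1)}$, it can be lowered with the $O(n^{2.9995})$ algorithm of~\cite{AVW} for all-pairs shortest paths with polynomially bounded integer weights. First check iterability by Theorem~\ref{thm:test}. In Lemma~\ref{lem:knuth}, induction shows that the $t$-th settled item has an optimal walk whose prefixes have shift at most $t$. So for $k>4N^2$, the zone $Z$ is given by the left column of $|G_{\s_0^k}|$. Squaring as in~\cite{DHSTW} obtains this graph from $|G_{\s_0}|$ with $O(\log n)$ all-pairs computations. The total is $O(nL\log^2n+n^{2.9995}\log n)$.
\end{remark}

\section{The cost of prescribing the initial valuation}\label{sec:hard}

One may ask whether Theorem~\ref{thm:test} extends to the question $v\in W_\s$. The following reduction is an obstacle. It uses the number of the current iteration to remember a vertex, much as a counter is used in lower bounds for one-counter systems~\cite{HKP}.

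\begin{proposition}\label{prop:hard}
Let $\Gamma$ be a loopless directed graph with vertices $1,\dots,N$, with $E$ edges and with positive integer weights $a(i,j)$. Let $D\ge1$ be an integer. In linear time one can construct a sequence $\s$ and a valuation $v$ such that $v\in W_\s$ iff every cycle of $\Gamma$ has weight at least $D$. The sequence has $3N+2$ clocks and as many transitions, size $O(N+E)$, and constants $O(ND)$.
\end{proposition}
\begin{proof}
Delete the edges of weight at least $D$. Let $m=3N+2$, $T=2D$ and
\[
\s=u_N\dots u_0\;p_1\dots p_N\;d_N\dots d_0 .
\]
Each transition $t$ resets its own clock $x_t$. Let $\pos(t)\in\{1,\dots,m\}$ be its position. Write the date of its $h$-th firing as
\[
\bigl((h-1)m+\pos(t)\bigr)T+\theta_h(t).
\]
For $h=0$, let this expression denote $-v(x_t)$. We impose the constraints
\begin{align}
\theta_{h+1}(u_{i+1})&\le\theta_h(u_i), & \theta_{h+1}(d_{i+1})&\ge\theta_h(d_i),\label{eq:chain}\\
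\theta_h(p_j)&\le\theta_h(u_i)+a(i,j), & \theta_h(p_j)&\le\theta_h(p_i)+a(i,j),\label{eq:edges}\\
\theta_h(d_i)&\le\theta_h(p_i)-D.\label{eq:close}
\end{align}
Here \eqref{eq:chain} is for $h\ge0$ and $0\le i<N$. The others are for $h\ge1$, with \eqref{eq:edges} for each edge $(i,j)$ and \eqref{eq:close} for each vertex $i$.

The constraints~\eqref{eq:chain} are the atoms $x_{u_i}\le(m-1)T$ on $u_{i+1}$ and $x_{d_i}\ge(m-1)T$ on $d_{i+1}$. Each of the others has the form $\theta_h(t')\le\theta_h(t)+c$ with $|c|\le D$. Put $q=|\pos(t)-\pos(t')|\ge1$. The constraint is the atom $x_t\le qT+c$ on $t'$ if $t$ comes first, and the atom $x_{t'}\ge qT-c$ on $t$ otherwise.

Define $\theta^*$ as follows. If $h=i$, put $\theta^*_h(u_i)=\theta^*_h(d_i)=0$. If $h\ne i$, put $\theta^*_h(u_i)=D$ and $\theta^*_h(d_i)=-D$. Let $\theta^*_h(p_j)$ be the minimum of $D$ and the weights of all non-empty walks from $h$ to $j$ in $\Gamma$; it is $D$ when $h$ is not a vertex. Let $v$ be given by $\theta_0=\theta^*_0$. Since $|\theta^*|\le T/2$ and $\theta^*_0(d_0)=0$, the dates given by $\theta^*$ are non-decreasing and $v$ is non-negative.

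The family $\theta^*$ always satisfies \eqref{eq:chain} and~\eqref{eq:edges}, and it satisfies \eqref{eq:close} for $h\ne i$. If all cycles have weight at least $D$, then $\theta^*_i(p_i)=D$, so \eqref{eq:close} holds for $h=i$ too. Thus $v\in W_\s$.

Conversely, by~\eqref{eq:chain} every infinite execution from $v$ has $\theta_i(u_i)\le0\le\theta_i(d_i)$. For a cycle of weight $c$ through $i$, \eqref{eq:edges} and~\eqref{eq:close} give
\[
0\le\theta_i(d_i)\le\theta_i(p_i)-D\le\theta_i(u_i)+c-D\le c-D .
\]
Hence $c\ge D$.\qed
\end{proof}

By binary search on $D$, a near-linear test for $v\in W_\s$ would find the minimum weight of a directed cycle in near-linear time. No such algorithm is known. On dense graphs the problem is equivalent to all-pairs shortest paths under subcubic reductions~\cite{VWW}.

\section{Conclusions}

Whether a cycle of a timed automaton can be repeated forever is decidable in near-linear time, with arbitrary strict and non-strict guards. The valuations that allow the repetition can be computed in $O(nL\log^2n+n^3)$ operations.

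We have not implemented these procedures, and the gains claimed are asymptotic. Two questions remain open. The first is whether the factor $\log(LM)$ in Theorem~\ref{thm:test} can be made independent of $M$. The second is whether Theorem~\ref{thm:zone} holds with a bound close to $nL$. For $L=O(n)$ our bound is nearly cubic, while Proposition~\ref{prop:hard} suggests only a quadratic barrier.

\end{document}
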